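\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Bd{\partial}
\def\Top{\operatorname{top}}
\def\cs{\mathbin{\#}}

\title{DOUBLES OF ALTERNATING KNOTS\\
(THE FRAMED POLYNOMIAL AND THE CANONICAL GENUS)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{canonical genus} of a knot is the least genus of a surface
obtained from one of its diagrams by Seifert's algorithm. Tripp
conjectured that the canonical genus of a Whitehead double of $K$ is the
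crossing number $c(K)$. Nakamura and Brittenham~\&~Jensen conjectured
that, for prime alternating $K$, this is detected by the HOMFLY
polynomial. We prove the second conjecture and disprove the first: if
$K$ is alternating and has $p\ge1$ prime factors, then every Whitehead
double of $K$ has canonical genus exactly $c(K)-p+1$. The upper bound
comes from splicing diagrams of knotted annuli. The lower bound comes
from Rudolph's \emph{framed polynomial} of such an annulus, whose leading
coefficient, known modulo $2$ from his congruence with the Kauffman
polynomial, is here found over the integers. Tripp's conjecture fails
for some prime knots as well.
\end{abstract}

\section{Background Material}

Links are oriented and diagrams lie on $S^2$. The unknot is $O$, the
crossing number of a knot $K$ is $c(K)$, and the writhe of a diagram $D$
is $w(D)$. Graphs may have multiple edges.

\subsection{The Canonical Genus}

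If a diagram $\Delta$ has $n$ crossings and $s$ Seifert circles, put
$\chi(\Delta):=s-n$. The \emph{canonical genus} $g_c(K)$ is the minimum
of $\frac12(1-\chi(\Delta))$ over all diagrams $\Delta$ of the knot $K$.
We normalize the HOMFLY polynomial $P_L(v,z)$ by
\[
P_O=1,\qquad P_{L_+}=vzP_{L_0}+v^2P_{L_-},
\]
and write $\delta:=(v^{-1}-v)z^{-1}$. A split union of $L$ and $L'$ has
polynomial $\delta P_LP_{L'}$, and $P_L(1,z)$ is the Conway polynomial.

\begin{theorem}[Morton \cite{Mo}]\label{morton}
If $\Delta$ is a diagram of $L$, then $\deg_zP_L\le1-\chi(\Delta)$. In
particular, $\deg_zP_K\le2g_c(K)$ for every knot $K$.
\end{theorem}

\subsection{Annuli, Doubles, and the Framed Polynomial}

As in \cite{R2}, $A(K,f)$ is an oriented annulus with core $K$ whose
boundary components have linking number $-f$. Cut it along a spanning
arc, and hook the two new ends of the boundary together in a clasp with
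two crossings of sign $\pm$. The resulting knot is the \emph{Whitehead
double} $W_\pm(K,f)$.

Rudolph's method in \cite{R1,R2} is to apply a HOMFLY inequality to
$\Bd A(K,f)$ rather than to $K$, and to handle all $f$ at once by means
of the \emph{framed polynomial}
\[
\{K,f\}:=\delta P_{\Bd A(K,f)}-1 .
\]
He uses the inequality for the variable $v$ to bound the framings of
quasipositive annuli. We shall use the inequality for $z$. The following
facts are known (cf.\ \cite{R1,Y}).

\begin{lemma}\label{framed}
For all knots and all framings:
\begin{enumerate}
\item[(i)] $\{K,f\}=v^{-2f}\{K,0\}$;
\item[(ii)] $(\delta^2-1)\{K_1\cs K_2,f_1+f_2\}=\{K_1,f_1\}\{K_2,f_2\}$;
\item[(iii)] $P_{W_\pm(K,f)}=v^{\pm2}\pm
   v^{\pm1}(v^{-1}-v)^{-1}z^2\,(\{K,f\}+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The links $\Bd A(K,f-1)$, $O$, $\Bd A(K,f)$ form a triple $L_+$, $L_0$,
$L_-$, whence $\{K,f-1\}=v^2\{K,f\}$. This is (i). Changing a crossing of
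the clasp gives $O$ and smoothing it gives $\Bd A(K,f)$. This is (iii).

For (ii), cut $\Bd A(K,f)$ open along a spanning arc to get a tangle $T$
with two oppositely directed strings. By the skein relation $T=xI+yE$,
where $I$ is the identity tangle and $E$ consists of a cap and a cup. The
closure of $TE$ is $O$, so $x+y\delta=1$. Hence
$\{K,f\}=x\delta^2+y\delta-1=x(\delta^2-1)$. Connected sum corresponds to
composition of tangles, and since $E^2=\delta E$ the coefficients $x$
multiply.
\end{proof}

These are the conjectures to be settled. In both, $W$ is any Whitehead
double of a non-trivial knot $K$.

\begin{conjecture}[\cite{Tr}]\label{conjA}
$g_c(W)=c(K)$.
\end{conjecture}

\begin{conjecture}[\cite{N,BJ}]\label{conjB}
If $K$ is prime and alternating, then $\deg_zP_W=2c(K)$, and consequently
$g_c(W)=c(K)$.
\end{conjecture}

\noindent\textbf{Historical remark.}
Tripp \cite{Tr} gave the bound $g_c(W)\le c(K)$ and proved equality for
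$2$-strand torus knots. Conjecture~\ref{conjB} was proved for $2$-bridge
knots by Nakamura \cite{N}, for a class containing the alternating
pretzel knots by Brittenham~\&~Jensen \cite{BJ}, and for further families
by Jang~\&~Lee \cite{JL}. Gruber \cite{G} brought the framed polynomial
to the problem. He used Rudolph's congruence modulo $2$ between
$\{K,0\}$ and the Kauffman polynomial $F_K(a,x)$, which suffices whenever
the leading coefficient of $F_K$ is odd, and so in particular for prime
algebraic alternating knots. It was known that $\deg_zP_W$ can be less
than $2c(K)$ when $K$ is composite or non-alternating. To my knowledge,
it was not known that $g_c(W)$ can be less than $c(K)$. A related
question of Kidwell~\&~Stoimenow \cite{KS,O} is whether
$\deg_zP_W=2\deg_xF_K+2$ for every non-trivial $K$.

\subsection{Alternating Diagrams and Tait Graphs}

A connected diagram $D$ with $c\ge1$ crossings has $c+2$ faces. The four
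corners at a crossing are alternately of two \emph{types}, according as
they are or are not swept out when the overpass is turned
counterclockwise. If $D$ is alternating, all corners of a face have the
same type. The faces of either type are then the vertices of a
\emph{Tait graph}, with one edge for each crossing, and the two Tait
graphs are planar duals.

Call a graph \emph{non-separable} if it is connected and has neither
loops nor cut vertices. Call a connected alternating diagram
\emph{prime} if $c\ge2$ and its Tait graphs are non-separable. By
\cite{Me} and \cite{Ka,Mu,Th1}, the prime factors $K_i$ of an alternating
knot $K$ are alternating, $c(K)=\sum c(K_i)$, and each $K_i$ has a prime
alternating diagram with $c(K_i)$ crossings.

Let $H$ be a non-separable graph with $m\ge2$ vertices and chromatic
polynomial $p_H$. Its \emph{beta invariant} is
\[
\beta(H):=(-1)^m\,p_H'(1).
\]
Crapo \cite{C} proved that $\beta(H)>0$, and that dual non-separable
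plane graphs with at least two edges have the same beta invariant. So a
prime alternating diagram $D$ determines a positive integer $\beta(D)$.

We also use three standard facts about cycle matroids \cite{Ox}. A
non-separable graph has a connected matroid. The dual of a connected
matroid is connected. Planar duality induces matroid duality and
exchanges deletion with contraction.

\subsection{Bipartite Graphs and Lattice Points}

Let $\Gamma\subset S^2$ be a bipartite graph with $s$ vertices and $n$
edges, each edge carrying a sign. Replace each vertex by a disk, oriented
according to its color class, and each edge by a half-twisted band whose
crossing has the given sign. The boundary is a diagram of a link
$L(\Gamma)$, with one Seifert circle for each vertex. If $w$ is the sum
of the signs, put
\[
\Top(\Gamma):=v^{-w}\cdot
\bigl(\text{coefficient of $z^{n-s+1}$ in $P_{L(\Gamma)}$}\bigr).
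\]

A \emph{weighting} assigns a non-negative real number to each edge. Its
\emph{degree vector} assigns to each vertex the sum of the incident
weights. The incidence matrix of a bipartite graph is totally unimodular,
so an integral degree vector is always that of an integral weighting. Let
$M(\Gamma)$ be the set of integral degree vectors, and put
\[
\mathcal H_\Gamma(t):=\sum_{b\in M(\Gamma)}t^{\|b\|},
\]
where $\|b\|$ is the sum of $b$ over either color class. This is the
Ehrhart series of the root polytope of $\Gamma$. It does not depend on
the signs.

\begin{theorem}[K\'alm\'an \& Murakami \cite{KM}; see also \cite{KP}]
\label{km}
If $\Gamma$ is connected and all its edges are positive, then the
coefficient of $z^{n-s+1}$ in $P_{L(\Gamma)}$ is $v^{n-s+1}h(v^2)$, where
$h(t)=(1-t)^{s-1}\mathcal H_\Gamma(t)$.
\end{theorem}

Let $\mathcal N$ be the set of negative edges of $\Gamma$. For
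$N\subset\mathcal N$, let $\Gamma_N$ be the subgraph consisting of all
vertices, all positive edges, and the edges in $N$.

\begin{corollary}[Kato \cite{Kt}]\label{signed}
For every signed bipartite graph $\Gamma\subset S^2$,
\[
\Top(\Gamma)=(v^{-1}-v)^{s-1}\sum_{N\subset\mathcal N}
(-1)^{|\mathcal N\setminus N|}\,\mathcal H_{\Gamma_N}(v^2).
\]
\end{corollary}

\begin{proof}
For connected positive $\Gamma$ this is Theorem~\ref{km}. It follows for
all positive $\Gamma$, since $\mathcal H$ is multiplicative under
disjoint union and each further component contributes a factor $\delta$
to $P$. If $\Gamma_+$ and $\Gamma_-$ differ in the sign of one edge, and
$\Gamma_0$ lacks that edge, the skein relation gives
$\Top(\Gamma_-)=\Top(\Gamma_+)-\Top(\Gamma_0)$. Apply this to each
negative edge.
\end{proof}

\begin{theorem}[Postnikov {\cite[Theorem 11.3]{P}}]\label{post}
Let $(I_e)_{e\in E}$ be a finite family of non-empty subsets of a finite
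set $R$, and let $\Sigma_e\subset\mathbb R^R$ be the simplex spanned by
the basis vectors indexed by $I_e$. Call $d\in\Z_{\ge0}^E$
\emph{admissible} if
\[
\sum_{e\in X}d_e\le\Bigl|\bigcup_{e\in X}I_e\Bigr|-1
\quad\text{for every non-empty $X\subset E$.}
\]
For integers $a_e\ge0$, the number of lattice points in the Minkowski sum
$\sum_ea_e\Sigma_e$ is
\[
\sum_{d\ \mathrm{admissible}}\ \prod_{e\in E}
\frac{a_e(a_e+1)\dotsm(a_e+d_e-1)}{d_e!}.
\]
\end{theorem}

(To obtain this form from \cite{P}, adjoin the set $R$ to the family with
coefficient $0$.)

\section{Upper Bounds for the Canonical Genus}

\subsection{Summary of Results}

We describe the usual diagram of the boundary of an annulus, and three
ways to modify it. The third (Construction~\ref{splice}) forms connected
sums more economically than the obvious diagram does, and saves one unit
of genus for each summand after the first (Theorem~\ref{upper}).

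\subsection{Doubled Diagrams}

Let $D$ be a connected link diagram with $c\ge1$ crossings. Thicken each
component to a narrow annulus lying flat over $S^2$ and oriented by
$S^2$. The oriented boundary has a diagram $D^{(2)}$ with $4c$ crossings.
If $D$ is a diagram of a knot $K$, then $D^{(2)}$ is a diagram of
$\Bd A(K,w(D))$.

Let $\Gamma(D)\subset S^2$ be the bipartite graph with a vertex for each
crossing of $D$, a vertex for each face, and an edge for each corner.

\begin{lemma}\label{doubled}
The diagram $D^{(2)}$ is that of $L(\Gamma(D))$, where the corners of one
type are positive edges and those of the other type are negative edges.
In particular $w(D^{(2)})=0$ and $\chi(D^{(2)})=2-2c$.
\end{lemma}

\begin{proof}
The regions of $D^{(2)}$ are the shrunken faces of $D$, a rectangle along
each edge of $D$, and a \emph{square} at each crossing of $D$. The annuli
cover them $0$, $1$, and $2$ times respectively. Each strand has the more
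heavily covered region on its left. Around a crossing of $D^{(2)}$ the
multiplicities are $0,1,2,1$, so the oriented smoothing joins the two
rectangles. Thus the Seifert circles bound the $c+2$ faces and the $c$
squares, and each crossing joins a square to a face at a corner of $D$.

The construction does not use an orientation of $D$, so the sign of such
a crossing depends only on the type of the corner. Passing to an adjacent
corner of a square reverses just one of the two strands, and so changes
the sign.
\end{proof}

\subsection{Constructions with Rungs}

Let $\Delta$ be a diagram of $\Bd A$, where $A$ is an annulus or a
disjoint union of annuli. A \emph{rung} is a spanning arc of $A$, near
which $A$ lies flat over $S^2$, whose projection is embedded and meets
$\Delta$ only at its ends. Other parts of the interior of $A$ may pass
over or under it. A rung is \emph{inner} if its two ends lie on the same
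Seifert circle.

Remove a small disk around the projection of an inner rung. The two
strands in the disk are oppositely directed. So the Seifert circle falls
into two arcs, each of which leaves the disk and returns to it on the
same side of the rung.

In $D^{(2)}$, each edge of $D$ is crossed by a rung. \emph{Each square
contains an inner rung}, namely the arc that crosses the upper band
midway between the two sides of the lower band.

\begin{construction}[clasping]\label{clasp}
Let $\Delta$ be a diagram of $\Bd A(K,f)$. Inserting a clasp at any rung
gives a diagram of $W_\pm(K,f)$. Smoothing the two new crossings restores
the two strands and leaves one small circle between them. So $\chi$
decreases by $1$.
\end{construction}

\begin{construction}[twisting]\label{twist}
Inserting $k\ge1$ full twists of either sign at an inner rung changes $f$
by $\pm k$. This adds $2k$ crossings. Smoothing them creates $2k-1$ small
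circles and splits the Seifert circle of the rung in two. So $\chi$ is
unchanged.
\end{construction}

\begin{construction}[splicing]\label{splice}
For $i=1,2$, let $\Delta_i$ be a diagram of $\Bd A(K_i,f_i)$ with a
chosen inner rung. Take a small ball around each rung, meeting the
annulus in a flat rectangle. Remove the two balls and glue their
complements, matching the cut ends of the annuli compatibly with
orientations. There are two such matchings, differing by a half turn. For
one of them the result is $A(K_1\cs K_2,f_1+f_2)$.

No part of either \emph{link} passes over or under the removed balls.
Hence the new link has a diagram $\Delta$ obtained by removing a small
disk around each rung and gluing the two punctured spheres. No crossing
is gained or lost. Two Seifert circles are cut into four arcs, and these
close up into two circles, one on each side of the rungs. So
\[
\chi(\Delta)=\chi(\Delta_1)+\chi(\Delta_2).
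\]
Inner rungs on other Seifert circles remain inner.
\end{construction}

\begin{remark}
Doubling the usual diagram of a connected sum amounts to splicing at
rungs that cross edges of the original diagrams. There four Seifert
circles merge into two, and $\chi$ is smaller by $2$.
\end{remark}

\subsection{Rungs and the Canonical Genus}

\begin{theorem}\label{upper}
If $K_1,\dots,K_p$ are non-trivial knots and $W$ is any Whitehead double
of $K_1\cs\dotsb\cs K_p$, then
\[
g_c(W)\le c(K_1)+\dots+c(K_p)-p+1 .
\]
\end{theorem}

\begin{proof}
Let $D_i$ be a minimal diagram of $K_i$. Each $D_i^{(2)}$ has at least
three squares. Splice $D_i^{(2)}$ to $D_{i+1}^{(2)}$ for $1\le i<p$,
using the inner rungs of at most two squares of each. Correct the framing
by twisting in an unused square, and insert the clasp at a rung crossing
an edge. By Lemma~\ref{doubled}, the resulting diagram of $W$ has
$\chi=\sum_i(2-2c(K_i))-1$.
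\end{proof}

The case $p=1$ is Tripp's bound.

\section{Lower Bounds for the Canonical Genus}

\subsection{Summary of Results}

By Theorem~\ref{morton} and Lemma~\ref{framed}, a lower bound for the
canonical genus of a double follows from the non-vanishing of a
coefficient of $P_{\Bd A(K,f)}$. This section finds the highest
coefficient that Morton's inequality allows.

\begin{theorem}\label{leading}
Let $D$ be a prime alternating diagram of a knot or link, with $c$
crossings. Then the coefficient of $z^{2c-1}$ in the HOMFLY polynomial of
$D^{(2)}$ is
\[
\beta(D)\,(v-v^{-1})\ne0 .
\]
\end{theorem}

We first reduce the coefficient to a signed count of directed graphs
(Proposition~\ref{reduction}). We then identify the directed graphs that
are counted (Proposition~\ref{source}), and finally carry out the count
(Proposition~\ref{count}).

\subsection{Reduction to a Signed Count}

Fix $D$ as in Theorem~\ref{leading}, and put $\Gamma:=\Gamma(D)$. By
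Lemma~\ref{doubled}, the coefficient in question is $\Top(\Gamma)$.

Since $D$ is alternating, all edges of $\Gamma$ at a given face have the
same sign. Let $G$ be the Tait graph on the positive faces and $H$ the
Tait graph on the negative faces. The set $E$ of crossings is the edge
set of both. A \emph{dart} of $H$ is an edge together with a choice of
one of its ends, called the \emph{head}. The negative edges of $\Gamma$
correspond to the $2c$ darts of $H$, the head being the face that
contains the corner. Thus a subset $N\subset\mathcal N$ is a directed
graph on the vertices of $H$, in which an edge of $H$ may be used in
neither, either, or both directions.

For $X\subset E$, let $V_G(X)$ be the set of ends in $G$ of the edges in
$X$. Let $h_N(X)$ be the set of heads of those darts of $N$ whose edges
lie in $X$. Call $N$ \emph{good} if
\begin{equation}\label{good}
|X|\le|V_G(X)|+|h_N(X)|-1
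\quad\text{for every non-empty $X\subset E$.}
\end{equation}

\begin{proposition}\label{reduction}
$\displaystyle\Top(\Gamma)=(v^{-1}-v)\sum_{N\ \mathrm{good}}(-1)^{|N|}$.
\end{proposition}

\begin{proof}
Fix $N$. The neighbors of $e\in E$ in $\Gamma_N$ form the non-empty set
$I_e=V_G(\{e\})\cup h_N(\{e\})$. The elements of $M(\Gamma_N)$ taking
prescribed values $a_e$ on $E$ correspond to the lattice points of
$\sum_ea_e\Sigma_e$. Multiply the formula of Theorem~\ref{post} by
$t^{\sum a_e}$ and sum over all $(a_e)$. This gives
\[
\mathcal H_{\Gamma_N}(t)=\sum_{d}\ \prod_{e\in E}\phi_{d_e}(t),
\qquad
\phi_0=\frac1{1-t},\quad\phi_k=\frac{t}{(1-t)^{k+1}}\ \ (k\ge1),
\]
where $d$ runs over the vectors admissible for $N$.

Now sum over $N$ with the signs $(-1)^{|N|}$. If $d_e=0$, admissibility
of $d$ does not depend on $I_e$: the inequality for $\{e\}$ is automatic,
and that for a larger set $X\ni e$ follows from the one for
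$X\setminus\{e\}$. Adding or removing a fixed dart on $e$ therefore
cancels all terms with this $d$.

In the remaining terms every $d_e\ge1$. Also $\sum d_e\le c+1$, since
there are only $c+2$ faces. So either $d=(1,\dots,1)$, which is
admissible exactly when $N$ is good, or $\sum d_e=c+1$. Hence
\[
\sum_N(-1)^{|N|}\mathcal H_{\Gamma_N}(t)
=\frac{S\,t^c}{(1-t)^{2c}}+\frac{S'\,t^c}{(1-t)^{2c+1}},
\qquad S:=\sum_{N\ \mathrm{good}}(-1)^{|N|},
\]
for some integer $S'$. Since $|\mathcal N|=2c$ is even and $\Gamma$ has
$2c+2$ vertices, Corollary~\ref{signed} yields
\[
\Top(\Gamma)=S\,(v^{-1}-v)+S'v^{-1}.
\]

Setting $v=1$ shows that $S'$ is the coefficient of $z^{2c-1}$ in the
Conway polynomial of $D^{(2)}$. If $D$ has one component, this link
bounds an annulus, and its Conway polynomial has degree at most $1$.
Otherwise it bounds a disconnected Seifert surface, and its Conway
polynomial is $0$. As $c\ge2$, in both cases $S'=0$.
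\end{proof}

\subsection{Sources of Directed Graphs}

A \emph{source} of a directed graph $N$ is a strongly connected component
that no dart of $N$ enters from outside. Let $\sigma(N)$ be the number of
sources. Every vertex can be reached from some source, so $\sigma(N)\ge1$
whenever there is a vertex.

\begin{proposition}\label{source}
$N$ is good if and only if $\sigma(N)=1$.
\end{proposition}

\begin{proof}
Let $\sigma(N)=1$, and choose a vertex $r$ in the source. Every vertex
can be reached from $r$, so $H$ has a spanning tree $T\subset E$ whose
edges, directed away from $r$, are darts of $N$. These darts have
distinct heads, so $|X\cap T|\le|h_N(X)|$ for all $X$. By planar duality
$E\setminus T$ is a spanning tree of $G$, so
$|X\setminus T|\le|V_G(X)|-1$ for non-empty $X$. Adding the two
inequalities gives (\ref{good}).

Conversely, let $Q_1$ and $Q_2$ be the vertex sets of two distinct
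sources. Each spans a connected subgraph of $H$. Each component of
$H-Q_1-Q_2$ is adjacent to $Q_1$, to $Q_2$, or to both. Let $Q_i'$
consist of $Q_i$ and the vertices of the components adjacent to $Q_i$
alone. Let $U$ consist of the vertices of the components adjacent to
both. Then $Q_1'$, $Q_2'$, $U$ partition the vertices, and each $Q_i'$
spans a connected subgraph. Let $X$ be the set of edges that do not have
both ends in the same $Q_i'$. It is non-empty, because $H$ is connected.

If an edge of $X$ has an end in $Q_i'$, then that end lies in $Q_i$ and
the other end lies outside $Q_i$. Since $Q_i$ is a source, the dart
pointing to that end is not in $N$. Therefore
\begin{equation}\label{heads}
h_N(X)\subset U .
\end{equation}

Collapse the subgraph spanned by each $Q_i'$ to a vertex $q_i$. The
result $H'$ is a connected loopless graph with edge set $X$ and $|U|+2$
vertices. No $u\in U$ is a cut vertex of $H'$, because $H-u$ is
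connected. Nor is $q_1$, because every component that makes up $U$ is
adjacent to $q_2$. The same holds for $q_2$. So $H'$ is non-separable,
and its cycle matroid is connected, of rank $|U|+1$.

The dual of that matroid is the cycle matroid of the subgraph of $G$ with
edges $X$ and vertices $V_G(X)$. It is connected too. So this subgraph is
connected, and the rank of the dual is $|V_G(X)|-1$. The two ranks add up
to $|X|$. With (\ref{heads}) we get
\[
|X|=|V_G(X)|+|U|\ge|V_G(X)|+|h_N(X)|,
\]
so $N$ is not good.
\end{proof}

The next proof uses inclusion and exclusion over sources, a device
familiar from Robinson's enumeration of directed graphs \cite{Ro}.

\begin{proposition}\label{count}
Let $H$ be any loopless graph with $m\ge1$ vertices, none of them
isolated. Then
\[
\sum_N(-1)^{|N|}y^{\sigma(N)}=(-1)^m\,p_H(1-y),
\]
where $N$ runs over all sets of darts of $H$.
\end{proposition}

\begin{proof}
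Call $N$ \emph{cyclic} if every strongly connected component is a source,
that is, if no dart of $N$ joins two different components. For any
loopless graph $J$ put
\[
Y_J(u):=\sum_{N\ \mathrm{cyclic}}(-1)^{|N|}u^{\sigma(N)},
\]
the sum being over sets of darts of $J$. We claim that
\begin{equation}\label{marked}
\sum_N(-1)^{|N|}(1+u)^{\sigma(N)}=Y_H(u).
\end{equation}
The left side is the sum of $(-1)^{|N|}u^{|\mathcal S|}$ over pairs
$(N,\mathcal S)$, where $\mathcal S$ is a family of vertex sets of
sources of $N$. Fix $\mathcal S$, and let $R$ be its union. Whether the
members of $\mathcal S$ are sources of $N$ depends only on the darts of
$N$ with heads in $R$. If some vertex lies outside $R$, it is the head of
some dart of $H$. Adding or removing that dart cancels all terms with
this $\mathcal S$. In the terms that remain, $N$ is cyclic and
$\mathcal S$ consists of all its components. This proves (\ref{marked}).

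Putting $u=-1$ in (\ref{marked}) shows that $Y_J(-1)=0$ for every
non-empty loopless $J$ without isolated vertices. Adding an isolated
vertex multiplies $Y_J(u)$ by $u$. Hence, for a loopless graph $J$ with
$j\ge0$ vertices, $Y_J(-1)$ is $(-1)^j$ if $J$ has no edges and is $0$
otherwise.

Let $k$ be a positive integer. Then $Y_H(-k)$ is the sum of
$(-1)^{|N|+\sigma(N)}$ over cyclic $N$ together with a coloring of the
components of $N$ by $k$ colors. Group the terms by the resulting
coloring of the vertices. A vertex coloring whose classes span the
subgraphs $H_1,\dots,H_k$ contributes $\prod_iY_{H_i}(-1)$. This is
$(-1)^m$ if the coloring is proper and $0$ if it is not. So
$Y_H(-k)=(-1)^mp_H(k)$ for all $k$, and therefore identically. Now put
$u=y-1$ in (\ref{marked}).
\end{proof}

\subsection{The Leading Term of the Framed Polynomial}

\begin{proof}[Proof of Theorem~\ref{leading}]
By Proposition~\ref{source}, $\sum_{N\ \mathrm{good}}(-1)^{|N|}$ is the
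coefficient of $y$ in the polynomial of Proposition~\ref{count}. That
coefficient is $-(-1)^mp_H'(1)=-\beta(D)$. Apply
Proposition~\ref{reduction}.
\end{proof}

\begin{corollary}\label{framedtop}
Let $K=K_1\cs\dotsb\cs K_p$, where $p\ge1$ and $K_i$ has a prime
alternating diagram $D_i$ with $c_i$ crossings. Put $c:=\sum c_i$ and
$w:=\sum w(D_i)$. Then
\[
\{K,f\}=-\beta(D_1)\dotsm\beta(D_p)\,v^{2(w-f)}(v-v^{-1})^{2p}\,
z^{2(c-p)}+\text{terms of lower degree in $z$.}
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{morton} and Lemma~\ref{doubled}, the coefficient found in
Theorem~\ref{leading} is the leading one. So the leading term in $z$ of
$\{K_i,w(D_i)\}$ is $-\beta(D_i)(v-v^{-1})^2z^{2c_i-2}$. The leading term
of $\delta^2-1$ is $-1$. Apply parts (ii) and (i) of Lemma~\ref{framed}.
\end{proof}

\begin{remark}
Thistlethwaite \cite{Th2} showed that the Kauffman polynomial of a prime
alternating diagram $D$ with $c$ crossings has degree $c-1$ in $x$, with
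leading coefficient $\beta(D)(a+a^{-1})$ up to a power of $a$. Thus, for
alternating knots, the leading terms that Rudolph's congruence matches
modulo $2$ carry the same integer.
\end{remark}

\section{Calculations of the Canonical Genus}

\subsection{Summary of Results}

For alternating companions the bounds of the last two sections agree
(Theorem~\ref{main}). This proves Conjecture~\ref{conjB}, and gives
composite counterexamples to Conjecture~\ref{conjA}. A variant of
splicing gives prime counterexamples (Theorem~\ref{cables}).

\subsection{Doubles of Alternating Knots}

\begin{theorem}\label{main}
Let $K$ be an alternating knot with $p\ge1$ prime factors. For every
$f\in\Z$ and either sign of the clasp, the double $W=W_\pm(K,f)$
satisfies
\[
g_c(W)=\tfrac12\deg_zP_W=c(K)-p+1 .
\]
\end{theorem}

\begin{proof}
By Corollary~\ref{framedtop}, $\deg_z\{K,f\}=2(c(K)-p)$, which is
positive. By Lemma~\ref{framed}(iii), $\deg_zP_W=2(c(K)-p+1)$.
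Theorem~\ref{morton} then gives $g_c(W)\ge c(K)-p+1$. Since $c(K)$ is the
sum of the crossing numbers of the factors, Theorem~\ref{upper} gives the
reverse inequality.
\end{proof}

\begin{corollary}
Conjecture~\ref{conjB} is true. Conjecture~\ref{conjA} is false for every
composite alternating knot.
\end{corollary}

\begin{example}
A connected sum of $p$ trefoils has crossing number $3p$, and its doubles
have canonical genus $2p+1$. In particular, the doubles of the granny
knot and of the square knot have canonical genus $5$.
\end{example}

\begin{corollary}\label{ks}
If $W$ is a Whitehead double of a non-trivial alternating knot $K$, then
$\deg_zP_W=2\deg_xF_K+2$.
\end{corollary}

\begin{proof}
The Kauffman polynomial is multiplicative under connected sum, so
$\deg_xF_K=c(K)-p$ by \cite{Th2}.
\end{proof}

\subsection{Doubles of Some Cable Knots}

\begin{theorem}\label{cables}
For every $p\ge1$ there is a prime knot $K$ all of whose Whitehead
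doubles $W$ satisfy $g_c(W)\le c(K)-p+1$.
\end{theorem}

\begin{proof}
Let $D_1,\dots,D_p$ be minimal diagrams of the trefoil. Let $D_i'$ be the
flat $2$-parallel of $D_i$, with one extra crossing between the two
parallel strands when $i=1$. The diagrams $D_i'$ have $12p+1$ crossings
in all, and each is the boundary of a band $B_i$ whose core is a trefoil.

A crossing of $D_i$ gives four squares of $(D_i')^{(2)}$. Choose two of
them that lie along the same underpass of $D_i'$. Their inner rungs are
collinear. The segment that joins them lies over a rectangle and misses
the diagram. The two rungs and this segment together form an arc that
runs across $B_i$ and meets the diagram in four points.

Splice $(D_i')^{(2)}$ to $(D_{i+1}')^{(2)}$ as in
Construction~\ref{splice}, but removing a ball around such an arc in
each. This joins $B_i$ to $B_{i+1}$. In each diagram two Seifert circles
are cut, each into two arcs that return on the same side of the rung. The
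eight arcs close up into four circles, so $\chi$ is again additive.

Do this for $1\le i<p$, using at most two crossings of each $D_i$. The
bands unite to form a M\"obius band whose core $J$ is a connected sum of
$p$ trefoils. Its boundary $K$ is a $2$-cable of $J$, and we have a
diagram of some $\Bd A(K,f)$ with $\chi=2p-2(12p+1)$. Twisting in an
unused square and clasping give
\[
g_c(W)\le(12p+1)-p+1
\]
for every Whitehead double $W$ of $K$.

Cable knots are prime \cite{S}. Kalfagianni~\&~McConkey \cite{KMc} proved
that a $2$-cable of an adequate knot $J$ has crossing number at least
$4c(J)+1$. Our $J$ is alternating, hence adequate, so $c(K)\ge12p+1$.
\end{proof}

\section{The Double of a Non-alternating Knot}

Conjecture~\ref{conjB} has a converse. The cancellation behind it is an
instance of Kato's observation \cite{Kt} on cycles whose edges alternate
in sign. We include a proof.

\begin{proposition}\label{vanish}
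If $D$ is a non-alternating knot diagram, then $\Top(\Gamma(D))=0$.
\end{proposition}

\begin{proof}
Some edge of $D$ joins two overpasses or two underpasses, necessarily at
different crossings. The four corners along this edge form a $4$-cycle of
$\Gamma=\Gamma(D)$ whose signs alternate. Let $e$ and $e'$ be its
negative edges. Subtracting a number from the weights of $e$ and $e'$,
and adding it to the weights of the two positive edges of the cycle,
preserves the degree vector. Hence, for
$N\subset\mathcal N\setminus\{e,e'\}$,
\[
M(\Gamma_{N\cup\{e,e'\}})=M(\Gamma_{N\cup\{e\}})\cup
M(\Gamma_{N\cup\{e'\}}).
\]

Suppose that a degree vector comes from one weighting that vanishes on
$e'$ and from another that vanishes on $e$. Some convex combination of
the two gives $e$ and $e'$ equal weight, and the same transfer then
clears both. Hence
\[
M(\Gamma_N)=M(\Gamma_{N\cup\{e\}})\cap M(\Gamma_{N\cup\{e'\}}).
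\]
So the terms in Corollary~\ref{signed} cancel in groups of four.
\end{proof}

\begin{theorem}
Let $W$ be a Whitehead double of a non-trivial knot $K$. Then
$\deg_zP_W=2c(K)$ if and only if $K$ is prime and alternating.
\end{theorem}

\begin{proof}
For alternating $K$ this is Theorem~\ref{main}. Otherwise, let $D$ be a
minimal diagram of $K$. By Theorem~\ref{morton}, Lemma~\ref{doubled} and
Proposition~\ref{vanish}, $\deg_zP_{\Bd A(K,w(D))}<2c(K)-1$. So
$\deg_z\{K,f\}<2c(K)-2$ for all $f$, and $\deg_zP_W<2c(K)$ by
Lemma~\ref{framed}.
\end{proof}

\begin{remark}
These methods do not determine $g_c(W)$ when $K$ is non-alternating.
Corollary~\ref{ks} answers the question of Kidwell~\&~Stoimenow only for
alternating knots.
\end{remark}

\end{document}
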